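\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin = 1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgd}{\mathfrak g^{\ast}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}

\title{\bf Abelian Ideals as Borel Fixed Points in the Variety of Lagrangian Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
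Let $G$ be a complex semisimple group of adjoint type and $\fg$ its Lie algebra. Evens and Li showed that the abelian ideals of a Borel subalgebra of $\fg$ index the closed orbits of $G \ltimes \fgd$ in the variety of Lagrangian subalgebras of $\fg \ltimes \fgd$. We give a short proof of their theorem by finding the Lagrangian subspaces stable under a Borel subgroup of $G \ltimes \fgd$. No parametrization of Lagrangian subalgebras is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Peterson, a Borel subalgebra $\fb$ of a complex semisimple Lie algebra $\fg$ has exactly $2^{\rk \fg}$ {\it abelian ideals}, that is, ideals $\fa$ with $[\fa,\fa]=0$; see \cite{CP, Kos}. In 2020, Evens and Li \cite{EL} discovered that these ideals also classify certain orbits which come from Poisson geometry. The aim of this note is to simplify the proof of their result.

All groups and varieties below are defined over $\mathbb C$. Let $G$ be the adjoint group of $\fg$. Evens and Lu \cite{EvLu, EvLu2} attached to a Poisson Lie group a projective variety, the {\it variety of Lagrangian subalgebras} of its double. For $G$ with the zero Poisson structure, the double is the Lie algebra $\fd = \fg \ltimes \fgd$ of the group $D = G \ltimes \fgd$, and $D$ acts on the resulting variety $\mathcal L$. Write $\fa^{\perp} \subseteq \fgd$ for the annihilator of a subspace $\fa \subseteq \fg$. In its explicit form, the main theorem of \cite{EL} reads as follows.

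\begin{theorem}[Evens--Li] \label{main}
Sending $\fa$ to the $D$-orbit of $\fa \oplus \fa^{\perp}$ defines a bijection from the abelian ideals of $\fb$ to the closed $D$-orbits in $\mathcal L$.
\end{theorem}

As in \cite{EL}, Peterson's count then gives

\begin{theorem}[Evens--Li] \label{count}
The group $D$ has $2^{\rk \fg}$ closed orbits in $\mathcal L$.
\end{theorem}

The proof in \cite{EL}, which is the only earlier one known to us, starts from the Karolinsky--Stolin parametrization \cite{KS} of $\mathcal L$ by pairs consisting of a subalgebra of $\fg$ and a skew $1$-cocycle on it. It computes the action of $D$ on such pairs, maps a closed orbit to a Grassmannian of $\fg$, and shows in an affine chart that the fibers are finite. Finiteness is then used twice, to make the subalgebra abelian and the cocycle zero.

We avoid the parametrization, the cocycles and the study of fibers by working with a Borel subgroup $Q$ of the nonreductive group $D$. Each closed orbit contains exactly one $Q$-fixed point, and the fixed points can be found by linear algebra. The only outside results used for Theorem \ref{main} are the root space decomposition and three textbook theorems on Borel subgroups, which enter \cite{EL} as well through the standard properties of parabolic subgroups.

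The fixed point method is classical. Kostant and Wallach \cite[Introduction]{KW}, in their account of R.~Brylinski's thesis, use it to identify the closed $G$-orbits of abelian subalgebras of $\fg$ with the orbits of abelian ideals of $\fb$. Our computations also have counterparts in \cite[Section 4]{EL}, where one finds the expression $\gamma([x,y])$, the use of $\mathfrak{sl}_2$ to exclude negative roots, and the use of the fact that two positive roots cannot sum to zero. That abelian ideals lie in the nilradical of $\fb$ is well known \cite{Kos}, and is reproved below. What we add is that, at a $Q$-fixed point, these computations apply directly to the Lagrangian subspace and suffice to determine it.

Section 2 fixes notation and recalls the relation between closed orbits and fixed points. Section 3 defines $\mathcal L$, and Section 4 contains the proof of Theorem \ref{main}.

\section{Notation and Preliminaries}

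Let $B \subseteq G$ be the Borel subgroup with Lie algebra $\fb$, and let $H \subseteq B$ be a maximal torus with Lie algebra $\fh$. Then $\fb = \fh \oplus \fn$, where $\fn$ is the sum of the root spaces $\fg_{\lambda} = \mathbb C e_{\lambda}$ over the positive roots $\lambda$.

The group $D = G \ltimes \fgd$ is formed using the coadjoint action of $G$ on the vector group $\fgd$. We write elements of its Lie algebra $\fd$ as sums $x + \alpha$ with $x \in \fg$ and $\alpha \in \fgd$. Thus $\fg$ is a subalgebra, $[\fgd,\fgd]=0$, and $[x,\alpha] = \ad^{\ast}_x \alpha$, where $(\ad^{\ast}_x \alpha)(y) = -\alpha([x,y])$. Group elements $g \in G$ and $\gamma \in \fgd$ act on $\fd$ by
\begin{equation} \label{action}
\Ad_g (x+\alpha) = \Ad_g x + \Ad^{\ast}_g \alpha, \qquad \Ad_{\gamma}(x+\alpha) = x + \alpha - \ad^{\ast}_x \gamma .
\end{equation}
These maps preserve the nondegenerate symmetric form $\langle x+\alpha, y+\beta \rangle := \alpha(y) + \beta(x)$. The second formula in (\ref{action}) also gives
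\begin{equation} \label{key}
\langle \Ad_{\gamma}(x+\alpha),\, y+\beta \rangle - \langle x+\alpha,\, y+\beta \rangle = \gamma([x,y]).
\end{equation}

Put $Q := B \ltimes \fgd$. This is the preimage of $B$ under the map $D \to G$, whose kernel is connected and solvable, so $Q$ is a Borel subgroup of $D$. We use the following facts about a connected linear algebraic group $K$, reductive or not \cite[Theorems 10.4, 11.1 and 11.16]{Bor}.
\begin{itemize}
\item[(a)] If $K$ is solvable, it has a fixed point in every nonempty complete variety on which it acts.
\item[(b)] The Borel subgroups of $K$ are conjugate, and the quotient of $K$ by any of them is projective.
\item[(c)] Each Borel subgroup of $K$ is its own normalizer.
\end{itemize}
They have a standard consequence, whose proof we include.

\begin{lemma} \label{borel}
Let $D$ act on a projective variety $X$. Then $p \mapsto Dp$ is a bijection from the $Q$-fixed points of $X$ to the closed $D$-orbits in $X$.
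\end{lemma}

\begin{proof}
If $Q$ fixes $p$, then $Dp$ is an image of the projective variety $D/Q$, so it is closed. By (a), every closed orbit arises in this way. Suppose that $Q$ fixes both $p$ and $dp$, where $d \in D$. Then $Q$ and $d^{-1}Qd$ are Borel subgroups of the identity component $S$ of the stabilizer of $p$. By (b), $d^{-1}Qd = sQs^{-1}$ for some $s \in S$. By (c), $ds \in Q \subseteq S$. Hence $d \in S$ and $dp = p$.
\end{proof}

\section{The Variety of Lagrangian Subalgebras}

A subspace $\fl \subseteq \fd$ is {\it Lagrangian} if $\langle \fl, \fl \rangle = 0$ and $\dim \fl = \dim \fg$. The Lagrangian subspaces that are also Lie subalgebras form a closed subset $\mathcal L$ of a Grassmannian of $\fd$. Thus $\mathcal L$ is a projective variety, and $D$ acts on it because $D$ preserves both the bracket and the form. We need only its most obvious points.

\begin{definition}
For a Lie subalgebra $\fa$ of $\fg$, put $\fl(\fa) := \fa \oplus \fa^{\perp} \subseteq \fd$.
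\end{definition}

This subspace is Lagrangian by the definition of $\fa^{\perp}$. Since $\fa$ is stable under $\ad \fa$, its annihilator is stable under $\ad^{\ast} \fa$, so $\fl(\fa) \in \mathcal L$. In \cite{EL} this point is denoted $\fl(\fa,0)$.

\section{Closed Orbits}

By Lemma \ref{borel}, our task is to list the $Q$-fixed points of $\mathcal L$. Abelian ideals supply some of them.

\begin{prop} \label{fixed}
If $\fa$ is an abelian ideal of $\fb$, then $\fl(\fa)$ is $Q$-stable.
\end{prop}

\begin{proof}
The connected group $B$ preserves $\fa$, hence also $\fa^{\perp}$. An element $\gamma \in \fgd$ changes a vector $x + \alpha \in \fl(\fa)$ by the functional $y \mapsto \gamma([x,y])$, which lies in $\fa^{\perp}$ because $\fa$ is abelian.
\end{proof}

There are no others, even among Lagrangian subspaces.

\begin{prop} \label{converse}
Every $Q$-stable Lagrangian subspace $\fl$ of $\fd$ equals $\fl(\fa)$ for an abelian ideal $\fa$ of $\fb$.
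\end{prop}

\begin{proof}
Let $\fa$ be the image of $\fl$ under the $B$-equivariant projection $\fd \to \fg$, so that $[\fb,\fa] \subseteq \fa$. For $x+\alpha,\ y+\beta \in \fl$ and any $\gamma \in \fgd$, both terms on the left of (\ref{key}) vanish, since $\fl$ is $\fgd$-stable and $\langle \fl,\fl \rangle = 0$. Hence $[\fa,\fa] = 0$, and so
\begin{equation} \label{square}
[x,[x,\fb]] = 0 \qquad \text{for all } x \in \fa .
\end{equation}

The space $\fl$ is spanned by weight vectors for $H$. Let $x+\alpha \in \fl$ be one, of weight $\mu$. Then $x$ and $\alpha$ lie in the $\mu$-weight spaces of $\fg$ and $\fgd$, respectively.

First, $x \in \fn$. Otherwise $x$ is a nonzero element of $\fh$, or of $\fg_{-\lambda}$ for a positive root $\lambda$. In the first case, pick a positive root $\lambda$ with $\lambda(x) \neq 0$; then $[x,[x,e_{\lambda}]] = \lambda(x)^2 e_{\lambda} \neq 0$. In the second case, the $\mathfrak{sl}_2$ relations show that $[x,[x,e_{\lambda}]]$ is a nonzero multiple of $x$. Both contradict (\ref{square}). As these elements $x$ span $\fa$, we get $\fa \subseteq \fn$. In particular, $\fa$ is an abelian ideal of $\fb$.

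Second, $\alpha \in \fa^{\perp}$. If $x = 0$, this is the equation $\langle \alpha, \fl \rangle = 0$. If $x \neq 0$, then $\mu$ is a positive root. A functional of weight $\mu$ vanishes on every weight space of $\fg$ other than $\fg_{-\mu}$, so $\alpha$ vanishes on $\fn \supseteq \fa$.

Thus $\fl \subseteq \fa \oplus \fa^{\perp}$, and the two spaces have the same dimension.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{count}]
By Propositions \ref{fixed} and \ref{converse}, the map $\fa \mapsto \fl(\fa)$ takes the abelian ideals of $\fb$ onto the $Q$-fixed points of $\mathcal L$. It is injective because $\fa = \fl(\fa) \cap \fg$. Lemma \ref{borel} now gives Theorem \ref{main}. Theorem \ref{count} follows from Peterson's theorem, stated in the introduction.
\end{proof}

\noindent{\bf Remarks.} (1) For an abelian ideal $\fa$ of $\fb$, the group $\fgd$ fixes $\fl(\fa)$, so the $D$-orbit of $\fl(\fa)$ is $\{\fl(\Ad_g \fa) : g \in G\} \cong G/N_G(\fa)$. This recovers the criterion of \cite[Section 4]{EL}: a point of $\mathcal L$ has a closed orbit exactly when it is $\fl(\fa')$ for an abelian ideal $\fa'$ of some Borel subalgebra of $\fg$.

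\smallskip

\noindent (2) Proposition \ref{converse} does not assume that $\fl$ is a subalgebra. Hence every closed $D$-orbit in the variety of all Lagrangian subspaces of $\fd$ lies in $\mathcal L$, and Theorems \ref{main} and \ref{count} hold for that variety too.

\begin{thebibliography}{9}

\bibitem{Bor} A. Borel, {\it Linear Algebraic Groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{CP} P. Cellini and P. Papi, {\it ad-nilpotent ideals of a Borel subalgebra}, J. Algebra {\bf 225} (2000), 130--141.

\bibitem{EL} S. Evens and Y. Li, {\it Abelian ideals and the variety of Lagrangian subalgebras}, arXiv:2010.04358.

\bibitem{EvLu} S. Evens and J.-H. Lu, {\it On the variety of Lagrangian subalgebras, I}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 34} (2001), 631--668.

\bibitem{EvLu2} S. Evens and J.-H. Lu, {\it On the variety of Lagrangian subalgebras, II}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 39} (2006), 347--379.

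\bibitem{KS} E. Karolinsky and A. Stolin, {\it Classical dynamical $r$-matrices, Poisson homogeneous spaces, and Lagrangian subalgebras}, Lett. Math. Phys. {\bf 60} (2002), 257--274.

\bibitem{Kos} B. Kostant, {\it The set of abelian ideals of a Borel subalgebra, Cartan decompositions, and discrete series representations}, Internat. Math. Res. Notices (1998), no. 5, 225--252.

\bibitem{KW} B. Kostant and N. Wallach, {\it On a theorem of Ranee Brylinski}, in Symmetry in Mathematics and Physics, Contemp. Math. 490, Amer. Math. Soc., 2009.

\end{thebibliography}

\end{document}
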